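\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\d{\displaystyle}
\def\e{{\varepsilon}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{Def}{Definition}[section]

\title{A short proof of blow-up\\
for semilinear wave equations\\
with the scale invariant damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lai, Takamura and Wakasa proved that small solutions of semilinear wave equations
with the scale invariant damping blow up below a shifted Strauss exponent,
and Tu and Lin enlarged the range by means of Bessel functions and an iteration.
We give a short proof of both results.
It has two steps:
(I) a weighted integral of the solution, multiplied by its own derivative,
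satisfies a linear differential inequality of the first order;
(II) the resulting lower bound of the nonlinear term is compared with
the upper bound given by one cut-off in time.
No Kato type lemma, iteration, solution of the adjoint equation
or division into cases is needed.
\end{abstract}

\section{Introduction}
\par\quad
This note is concerned with the lifespan of solutions of
\begin{equation}
\label{IVP}
\left\{
\begin{array}{l}
\d u_{tt}-\Delta u+\frac{\mu}{1+t}u_t=|u|^p
\quad \mbox{in}\ \R^n\times[0,T),\\
u(x,0)=\e f(x),\ u_t(x,0)=\e g(x), \quad x\in\R^n,
\end{array}
\right.
\end{equation}
where $n\ge2$, $\mu>0$, $p>1$, and $\e>0$ measures the size of the data.
Two exponents compete in this problem.
One is the Fujita exponent $p_F(n):=1+2/n$.
The other is a shift of the Strauss exponent $p_0(n)$,
where for real $N>1$ we write $p_0(N)$ for the positive zero of
\begin{equation}
\label{gamma}
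\gamma(p,N):=2+(N+1)p-(N-1)p^2.
\end{equation}

We begin with the known results.
Wakasugi \cite{W14} proved blow-up for $1<p\le p_F(n)$ if $\mu>1$,
and for $1<p\le p_F(n+\mu-1)$ if $0<\mu\le1$.
D'Abbicco, Lucente and Reissig \cite{DLR15} found the exponent $p_0(n+2)$
in the special case $\mu=2$.
Lai, Takamura and Wakasa \cite{LTW17} then reached $p<p_0(n+2\mu)$
for a whole interval of $\mu$; see Corollary \ref{cor:LTW} below.
Ikeda and Sobajima \cite{IS18} replaced $2\mu$ by $\mu$,
including the critical power, for specially localized data.
Tu and Lin \cite{TL17} obtained the lifespan estimate for all $\mu>0$ and
$1<p<p_0(n+\mu)$, and Lai, Schiavone and Takamura \cite{LST20}
gave another proof which allows a mass term.

The proofs in \cite{LTW17,TL17} first bound $\int|u|^pdx$ from below,
following Yordanov and Zhang \cite{YZ06},
and then show that this bound cannot persist.
The table compares their tools with ours.
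\begin{center}
\small
\begin{tabular}{|c|c|c|c|}
\hline
& range & first step & second step\\
\hline
\cite{LTW17} & $p<p_0(n+2\mu)$ &
\begin{tabular}{c}integro-differential\\ inequality\end{tabular} &
\begin{tabular}{c}Liouville transform;\\
Kato type lemma \cite{T15} if $\mu\ge2$,\\
another argument if $\mu<2$\end{tabular}\\
\hline
\cite{TL17} & $p<p_0(n+\mu)$ &
\begin{tabular}{c}adjoint solution,\\ Bessel asymptotics\end{tabular} &
iteration\\
\hline
here & $p<p_0(n+\mu)$ & $X^2+Y^2\ge2XY$ & one cut-off\\
\hline
\end{tabular}
\end{center}
The proof in \cite{IS18} uses hypergeometric functions,
and that in \cite{LST20} uses a Kato type lemma established by iteration.

Next we mention the works whose methods are closest to ours.
Ikeda, Sobajima and Wakasa \cite[Section 2]{ISW19} showed that, for $\mu=0$,
the second step can be done by the test function method of
Zhang \cite{Z01} and Mitidieri and Pohozaev \cite{MP01}.
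Our Section 4 is their argument, with a cut-off supported away from $t=0$.
Their first step requires a special solution of the adjoint linear equation.
For integrable damping, Sobajima, Tsutaya and Wakasugi \cite{STW24}
constructed such a solution by the Liouville--Green approximation.
For the nonlinearity $|u_t|^p$, Hamza \cite{H26} replaced it by an explicit
subsolution, at the cost of changing $\mu$ into a larger number.

Our point is that the adjoint equation is not needed at all.
Let $\phi_1$ be the positive solution of $\Delta\phi_1=\phi_1$ used in \cite{YZ06},
and put $G=\int u\phi_1dx$.
As long as $G$ is positive, the equation gives
\[
(GG')'+\frac{\mu}{1+t}GG'\ge(G')^2+G^2\ge2GG'.
\]
This inequality can be integrated at once.
It yields the positivity of $G$ and its growth rate together.
The damping costs a factor $(1+t)^{-\mu}$ in $G^2$,
hence only $(1+t)^{-\mu/2}$ in $G$,
which is the rate obtained in \cite{TL17} from Bessel functions.
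A product of this kind appears in \cite[Section 3]{STW24},
where its monotonicity fixes the signs of the special solution and its derivative.
To our knowledge, it has not been applied to the functional itself
in order to obtain the growth rate.

The result is stated in Section 2.
Section 3 contains the lower bound,
and Section 4 completes the proof.
No result from the literature is used in either of them.

\section{Main Result}
\par\quad
We work with the same class of solutions as \cite{LTW17}.

\begin{Def}
A function
\[
u\in C([0,T),H^1(\R^n))\cap C^1([0,T),L^2(\R^n))\cap L^p_{\rm loc}(\R^n\times[0,T))
\]
with $u(\cdot,0)=\e f$ and $u_t(\cdot,0)=\e g$
is called an energy solution of (\ref{IVP}) on $[0,T)$ if
\begin{equation}
\label{sol}
\begin{array}{l}
\d\int_{\R^n}u_t(x,t)\phi(x,t)dx-\e\int_{\R^n}g(x)\phi(x,0)dx\\
\d+\int_0^tds\int_{\R^n}
\left\{-u_t\phi_t+\nabla u\cdot\nabla\phi+\frac{\mu}{1+s}u_t\phi\right\}dx
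=\int_0^tds\int_{\R^n}|u|^p\phi\,dx
\end{array}
\end{equation}
for all $\phi\in C_0^\infty(\R^n\times[0,T))$ and $t\in[0,T)$.
\end{Def}

We shall prove the theorem in the stronger form due to Tu and Lin \cite{TL17}.

\begin{thm}
\label{thm:main}
Let $n\ge2$, $\mu>0$ and $1<p<p_0(n+\mu)$.
Let $f\in H^1(\R^n)$ and $g\in L^2(\R^n)$ be non-negative,
with $f\not\equiv0$ and $g\not\equiv0$.
If $u$ is an energy solution of (\ref{IVP}) on $[0,T)$ and
\begin{equation}
\label{support}
\mbox{\rm supp}\ u\subset\{(x,t)\in\R^n\times[0,T)\ :\ |x|\le t+R\}
\end{equation}
for some $R\ge1$, then
\begin{equation}
\label{lifespan}
T\le C\e^{-2p(p-1)/\gamma(p,n+\mu)}
\quad\mbox{for}\ 0<\e\le1,
\end{equation}
where $C=C(f,g,n,p,\mu,R)>0$.
\end{thm}

\begin{cor}[{\cite[Theorem 2.1]{LTW17}}]
\label{cor:LTW}
Let $n\ge2$,
\[
0<\mu<\frac{n^2+n+2}{2(n+2)}
\quad\mbox{and}\quad
p_F(n)\le p<p_0(n+2\mu),
\]
and let $f,g,u$ be as in Theorem \ref{thm:main}. Then
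\[
T\le C\e^{-2p(p-1)/\gamma(p,n+2\mu)}
\quad\mbox{for}\ 0<\e\le1.
\]
\end{cor}
Indeed, (\ref{gamma}) gives
\[
\gamma(p,n+\mu)=\gamma(p,n+2\mu)+\mu p(p-1)>\gamma(p,n+2\mu)>0.
\]
Thus Theorem \ref{thm:main} applies,
and (\ref{lifespan}) is the stronger bound when $\e\le1$.

\begin{rem}
The signs of the data enter the proof only through
$\int f\phi_1dx>0$ and $\int g\phi_1dx>0$,
where $\phi_1$ is defined by (\ref{phi}) below.
\end{rem}

\begin{rem}
The critical power $p=p_0(n+\mu)$ is not treated here. For this case, see \cite{IS18}.
\end{rem}

From now on, $c$ and $C$ stand for positive constants
depending only on $f,g,n,p,\mu,R$.
We also write $p':=p/(p-1)$ and $b(t):=\mu/(1+t)$.

\section{Lower bound of the functional}
\par\quad
Let $\phi\in C^\infty(\R^n)$.
Thanks to (\ref{support}), we may insert $\phi$ into (\ref{sol}),
after multiplying it by a cut-off which equals $1$ near the compact set
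$\{(x,s):0\le s\le t,\ |x|\le s+R\}$.
Then the $C^1$ function $U(t):=\int_{\R^n}u(x,t)\phi(x)dx$ satisfies
\[
U'(t)-U'(0)+\int_0^tbU'ds=\int_0^tds\int_{\R^n}\left(u\Delta\phi+|u|^p\phi\right)dx.
\]
Hence $U'$ is locally absolutely continuous on $[0,T)$, and
\begin{equation}
\label{ode}
U''+bU'=\int_{\R^n}\left(u\Delta\phi+|u|^p\phi\right)dx
\quad\mbox{for a.e.}\ t\in(0,T).
\end{equation}

In this section we choose the function of Yordanov and Zhang \cite{YZ06},
\begin{equation}
\label{phi}
\phi_1(x):=\int_{S^{n-1}}e^{x\cdot\omega}dS_\omega
=\int_{S^{n-1}}\cosh(x\cdot\omega)dS_\omega.
\end{equation}
It is positive, radial and increasing in $|x|$,
and it satisfies $\Delta\phi_1=\phi_1$ and $|\nabla\phi_1|\le\phi_1$. Set
\[
G(t):=\int_{\R^n}u(x,t)\phi_1(x)dx,
\quad
a:=\min\left\{\int_{\R^n}f\phi_1dx,\ \int_{\R^n}g\phi_1dx\right\}>0.
\]

\begin{lem}
\label{lem:G}
For $0\le t<T$, we have $G(t)\ge a\e e^t(1+t)^{-\mu/2}$.
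\end{lem}
{\bf Proof.}
By (\ref{ode}), we have $G''+bG'\ge G$ a.e., while $G(0)\ge a\e$ and $G'(0)\ge a\e$.
Let $[0,t_0)$ be the largest such subinterval of $[0,T)$ on which $G>0$.
There we may multiply the inequality by $G$, and get
\[
(GG')'+bGG'\ge(G')^2+G^2\ge2GG'\quad\mbox{a.e.}
\]
So $e^{-2t}(1+t)^\mu GG'$ is non-decreasing on $[0,t_0)$,
and it is at least $a^2\e^2$ at $t=0$.
Integrating $(G^2)'=2GG'$, we find for $0\le t<t_0$ that
\[
G(t)^2\ge a^2\e^2\left(1+\int_0^t\frac{2e^{2s}}{(1+s)^\mu}ds\right)
\ge\frac{a^2\e^2e^{2t}}{(1+t)^\mu}.
\]
In particular $G$ cannot vanish at $t_0$, and therefore $t_0=T$.
\hfill$\Box$

\medskip
The next estimate is taken from \cite[(2.5)]{YZ06}. We include a proof.

\begin{lem}
\label{lem:phi}
For $\rho>0$, we have
$\|\phi_1\|_{L^{p'}(|x|\le\rho)}\le Ce^\rho\rho^{(n-1)(1/p'-1/2)}$.
\end{lem}
{\bf Proof.}
Let $M$ be the value of $\phi_1$ on $|x|=\rho$.
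The divergence theorem gives
\[
\int_{|x|\le\rho}\phi_1^{p'}dx
\le M^{p'-1}\int_{|x|\le\rho}\Delta\phi_1dx
\le C\rho^{n-1}M^{p'}.
\]
Since $\cos\theta\le1-2\theta^2/\pi^2$ on $[0,\pi]$, we also have
\[
M=C\int_0^\pi e^{\rho\cos\theta}\sin^{n-2}\theta\,d\theta
\le Ce^\rho\int_0^\infty e^{-2\rho\theta^2/\pi^2}\theta^{n-2}d\theta
\le Ce^\rho\rho^{-(n-1)/2}.
\]
The two inequalities prove the lemma.
\hfill$\Box$

\medskip
By (\ref{support}) and H\"older's inequality,
$G(t)\le\|u(\cdot,t)\|_{L^p}\|\phi_1\|_{L^{p'}(|x|\le t+R)}$.
As $1+t\le t+R$, the two lemmas yield
\begin{equation}
\label{lower}
\int_{\R^n}|u(x,t)|^pdx\ge c\e^p(t+R)^{n-1-(n+\mu-1)p/2}
\quad\mbox{for}\ 0\le t<T.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}
\par\quad
If $T\le2R$, then (\ref{lifespan}) is clear.
Otherwise take any $\tau$ with $R\le\tau<T/2$, and define on $[\tau,2\tau]$
\[
h(t):=\frac{(t-\tau)(2\tau-t)}{\tau^2},
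\quad
\eta(t):=h(t)^{2p'}.
\]
Since $2p'>2$, the function $\eta$ is of class $C^2$,
and $\eta=\eta'=0$ at both end points.
On this interval we have $0\le h\le1$, $|h'|+b\le C\tau^{-1}$
and $|h''|+|b'|\le C\tau^{-2}$, so that
\begin{equation}
\label{eta}
|\eta''-(b\eta)'|\le C\tau^{-2}h^{2p'-2}=C\tau^{-2}\eta^{1/p}.
\end{equation}
We estimate from both sides the quantity
\[
I:=\int_\tau^{2\tau}\eta(t)dt\int_{\R^n}|u(x,t)|^pdx,
\]
which is finite because of (\ref{support}) and $u\in L^p_{\rm loc}$.

Take $\phi\equiv1$ in (\ref{ode}), multiply by $\eta$ and integrate by parts.
For $\tau\le t\le2\tau$, the solution is supported in $|x|\le3\tau$.
Hence (\ref{eta}) and H\"older's inequality give
\[
I=\int_\tau^{2\tau}\{\eta''-(b\eta)'\}dt\int_{|x|\le3\tau}u\,dx
\le C\tau^{-2+(n+1)/p'}I^{1/p},
\]
that is,
\begin{equation}
\label{I:upper}
I\le C\tau^{n+1-2p'}.
\end{equation}
On the other hand, $\int_\tau^{2\tau}\eta\,dt=c\tau$,
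and $\tau\le t+R\le3\tau$ on $[\tau,2\tau]$.
Thus (\ref{lower}) implies
\begin{equation}
\label{I:lower}
I\ge c\e^p\tau^{n-(n+\mu-1)p/2}.
\end{equation}
The exponents in (\ref{I:lower}) and (\ref{I:upper}) differ by
\[
\frac{p+1}{p-1}-\frac{(n+\mu-1)p}{2}=\frac{\gamma(p,n+\mu)}{2(p-1)},
\]
which is positive for $1<p<p_0(n+\mu)$. Consequently
\[
\tau\le C\e^{-2p(p-1)/\gamma(p,n+\mu)}.
\]
This holds for every $\tau\in[R,T/2)$.
Therefore $T$ is finite, and letting $\tau\to T/2$ we arrive at (\ref{lifespan}).
\hfill$\Box$

\end{document}
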